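\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eproof}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbf C}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Doubling inequalities for the Lam\'e system with Sobolev shear modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove doubling inequalities for the Lam\'e system in dimension $n\ge2$ when $\lambda$ is merely bounded and $\mu$ is the sum of a Lipschitz function and a function in $W^{s,p}$, where $s>\max\{n/p,\,1+(n-2)/(2p)\}$. For $p\le(n+2)/2$ this condition reads $sp>n$, and we show that the inequalities fail when $sp<n$. In particular, $n/2$ is the critical exponent for $\mu\in W^{2,p}$ in every dimension. The proof combines Wolff's measure lemma with a Carleman estimate that improves for functions supported in a convex set of small volume.
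\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain containing the origin. We consider weak solutions $u:\Omega\to\R^n$ of the Lam\'e system
\begin{equation}\label{lame}
\cL u:=\dv(2\mu\,e(u))+\nabla(\lambda\dv u)+\rho u=0,\qquad e(u)=\tfrac12(\nabla u+(\nabla u)^t).
\end{equation}
The coefficients are real, $\mu=\mu_1+\mu_2$, and for some positive $\delta_0,M_0$,
\begin{equation}\label{hyp}
\begin{cases}
\mu\ge\delta_0,\qquad\lambda+2\mu\ge\delta_0\quad\text{in }\Omega,\\
\|\mu_1\|_{C^{0,1}(\R^n)}+\|\mu_2\|_{W^{s,p}(\R^n)}+\|\lambda\|_{L^\infty(\Omega)}+\|\rho\|_{L^q(\Omega)}\le M_0.
\end{cases}
\end{equation}
The exponents satisfy
\begin{equation}\label{range}
1\le p<\infty,\qquad s>\max\Big\{\frac np,\ 1+\frac{n-2}{2p}\Big\},\qquad q>\frac n2.
\end{equation}
Our results are local, so it is no restriction that $\mu_1,\mu_2$ are defined on all of $\R^n$.

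Strong unique continuation for the Lam\'e system was proved by Alessandrini and Morassi \cite{am} for $C^{1,1}$ coefficients and by Lin, Nakamura and Wang \cite{lnw} for Lipschitz coefficients. For Lipschitz $\mu$ and bounded $\lambda$ it is due to Escauriaza \cite{es} in the plane and to Lin, Nakamura, Uhlmann and Wang \cite{lnuw} in all dimensions. Doubling inequalities for $|u|^2$ were obtained in \cite{amrv} for $C^{2,1}$ coefficients. Koch, Lin and Wang \cite{klw} proved them for Lipschitz $\mu$ and bounded $\lambda,\rho$, which is the case $\mu_2=0$, $q=\infty$ of \eqref{hyp}. Below Lipschitz regularity, the closest earlier result is that of Davey, Lin and Wang \cite{dlw}, who proved strong unique continuation in the plane for $\mu\in W^{2,p}$, $p>4/3$, and bounded $\lambda$. We know of no published result in dimension $n\ge3$ that covers such a Sobolev class of non-Lipschitz $\mu$.

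For scalar equations, lower order terms can be treated down to the scaling exponents by the osculation method of Wolff \cite{wo}; see Koch and Tataru \cite{kt}. Quantitative results are in \cite{mv,cet,mz}, and non-Lipschitz leading coefficients are studied in \cite{je}. The Lam\'e system has double characteristics, and these results do not apply to it.

The purpose of this paper is to prove the inequalities of \cite{klw} under \eqref{hyp}--\eqref{range}. Write $B_r(x)$ for the open ball, $B_r=B_r(0)$, and $\|\cdot\|_A$ for the norm of $L^2(A)$. In the next two theorems $0<R\le1$, $B_{2R}\subset\Omega$, and $u\in H^1(B_{2R})$ is a solution of \eqref{lame} that does not vanish identically in $B_R$. We put
\[
m=\ln\big(\|u\|_{B_{2R}}/\|u\|_{B_R}\big).
\]
The constant $C$ depends only on $n,s,p,q,\delta_0,M_0$.

\begin{theorem}\label{t1}
Assume \eqref{hyp} and \eqref{range}. For $|x_0|\le R$ and $0<r\le R$,
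\[
\|u\|_{B_r(x_0)}\ge(r/2R)^{C(m+1)}\|u\|_{B_{2R}}.
\]
In particular, \eqref{lame} has the strong unique continuation property.
\end{theorem}

\begin{theorem}\label{t2}
Assume \eqref{hyp} and \eqref{range}. For $|x_0|\le R$ and $0<r\le R/2$,
\begin{equation}\label{doub}
\|u\|_{B_{2r}(x_0)}\le e^{C(m+1)}\|u\|_{B_r(x_0)}.
\end{equation}
\end{theorem}

The index in \cite{klw} is defined with annuli, and $m$ is at most its positive part plus one. So the linear dependence on the index is retained. Condition \eqref{range} holds for $\mu\in W^{2,p}$ whenever $p>n/2$, which in the plane lowers the exponent $4/3$ of \cite{dlw} to $1$. For example, $\mu$ may have a dense set of singularities of the type $|x-x_j|^\beta$, with any $\beta>0$. More generally, for $p\le(n+2)/2$ the condition on $s$ is just $sp>n$. This threshold cannot be lowered.

\begin{theorem}\label{t3}
Let $n\ge2$, $s>0$, $1\le p<\infty$ and $sp<n$. There are constants $\mu_*,m_0$, smooth functions $0\le\lambda_j\le3$ and $1\le\mu_j\le3$ on $\R^n$ with $\|\mu_j-\mu_*\|_{W^{s,p}(\R^n)}\to0$, nonzero solutions $u_j$ of the corresponding systems with $\rho=0$, and radii $r_j\to0$, such that
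\[
\|u_j\|_{B_2}\le e^{m_0}\|u_j\|_{B_1},\qquad \|u_j\|_{B_{2r_j}}/\|u_j\|_{B_{r_j}}\to\infty.
\]
\end{theorem}

Thus for $sp<n$ no function of $m$ and the a priori bounds can serve as a doubling constant. The threshold $n/2$ for $q$ is also optimal: $u=e^{-(\ln|x|)^2}(-x_2,x_1,0,\dots,0)$ solves \eqref{lame} with constant $\lambda,\mu$ and $|\rho|\le C|x|^{-2}(1+\ln^2|x|)$. We do not settle the borderline case $sp=n$. For $p>(n+2)/2$ we do not prove that the bound $1+(n-2)/(2p)$ is optimal.

The proof starts by smoothing $\mu$ at the wavelength of the Carleman weight and deriving a reduced system (Section~2). Section~3 gives a Carleman estimate for functions supported in an ellipsoid. In Section~4 we use Wolff's lemma to choose the weight. If the weighted solution concentrates on a large ellipsoid, the rough coefficients are small on the set where it concentrates. If the ellipsoid is small, the Carleman estimate itself improves. This yields a three-ball inequality so precise that it can be iterated down to a scale where $\mu$ is practically constant. Theorem~\ref{t3} is proved in Section~5.

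\section{Reduced system}

In Sections 2--4, $c$ and $C$ denote positive constants depending only on $n,s,p,q,\delta_0,M_0$, and $\|\cdot\|=\|\cdot\|_{\R^n}$. We may take $\Omega=B_{2R}$. By Sobolev embedding, and by decreasing $s$ and $q$, we may also assume
\begin{equation}\label{wlog}
p\ge\frac{n+2}2,\qquad1+\frac{n-2}{2p}<s<2,\qquad\frac n2<q\le\frac{n+2}2.
\end{equation}
Set
\[
\alpha=\min\Big\{\frac12,\ s-1-\frac{n-2}{2p},\ 2-\frac nq\Big\}>0.
\]
Since $\alpha\le s-n/p$, the $C^\alpha$ norms of $\mu_1,\mu_2$ are at most $C$.

Let $v\in H^1_0(B_{2r}(x))$, where $B_{2r}(x)\subset\Omega$ and $r$ is small, and put $\mu_0=\mu(x)$. Since $\|\dv v\|\le\|\nabla v\|$ and $\lambda+2\mu_0\ge\delta_0/2$ on the ball,
\[
\int2\mu_0|e(v)|^2+\lambda(\dv v)^2=\int\mu_0|\nabla v|^2+(\lambda+\mu_0)(\dv v)^2\ge\frac{\delta_0}2\|\nabla v\|^2.
\]
The terms with $\mu-\mu_0$ and $\rho$ are $O(r^\alpha)\|\nabla v\|^2$, so $-\cL$ is coercive on small balls. Testing with $\chi^2u$, for a cutoff $\chi$, gives the Caccioppoli inequality
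\begin{equation}\label{cacc}
\|\nabla u\|_{B_r(x)}\le Cr^{-1}\|u\|_{B_{2r}(x)},\qquad r\le c.
\end{equation}
We also note that for a solution $u$ and a test function $w$,
\begin{equation}\label{comm}
|\langle\cL(\chi u),w\rangle|\le C\int|\nabla\chi|\,(|u||\nabla w|+|\nabla u||w|).
\end{equation}

Given $x_0$ and $0<h\le1$, {\it rescaling by $h$} means replacing $u,\lambda,\mu_i$ by their values at $x_0+hx$, and $\rho$ by $h^2\rho(x_0+hx)$. After rescaling, let a bar denote convolution with a fixed even mollifier supported in $B_1$. Define
\[
V_i=|\mu_i-\bar\mu_i|+|\nabla^2\bar\mu_i|+|\nabla\bar\mu_i|^2,\qquad V=V_1+V_2.
\]
Then
\begin{equation}\label{V}
\begin{gathered}
\|V\|_{L^\infty}\le Ch^\alpha,\qquad\|V_1\|_{L^\infty}\le Ch,\\
\|V_2\|_{L^p}\le Ch^{s-n/p},\qquad\|\rho\|_{L^q}\le Ch^{2-n/q}.
\end{gathered}
\end{equation}
Only the third bound needs comment. Both $\mu_2-\bar\mu_2$ and $\nabla^2\bar\mu_2$ are averages of the second differences $\mu_2(\cdot+z)+\mu_2(\cdot-z)-2\mu_2$, $|z|\le1$, whose $L^p$ norms are at most $Ch^{s-n/p}$. The remaining term is handled by the Gagliardo--Nirenberg inequality $\|\nabla\bar\mu_2\|_{L^{2p}}^2\le C\|\bar\mu_2\|_{L^\infty}\|\nabla^2\bar\mu_2\|_{L^p}$.

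Let $v\in H^1$ have compact support in the rescaled domain, and put
\[
d=\dv v,\qquad\pi=(\lambda+2\bar\mu)d+2v\cdot\nabla\bar\mu,\qquad G=\cL v-\rho v-\dv\big(2(\mu-\bar\mu)e(v)\big).
\]
Thus $G=\dv(2\bar\mu e(v))+\nabla(\lambda d)$. We expand this identity, and we also take its divergence, using
\[
\partial_j(\bar\mu\,\partial_iv_j)=\partial_i(\bar\mu d+v\cdot\nabla\bar\mu)-d\,\partial_i\bar\mu-v_j\partial_i\partial_j\bar\mu.
\]
The result is the reduced system
\begin{align}
\bar\mu\Delta v&=G-\nabla((\lambda+\bar\mu)d)-2e(v)\nabla\bar\mu+d\nabla\bar\mu,\label{r1}\\
\Delta\pi&=\dv\big(G+2d\nabla\bar\mu+2(\nabla^2\bar\mu)v\big).\label{r2}
\end{align}
It is a variant of the system in \cite{lnuw,klw}. The term $2v\cdot\nabla\bar\mu$ in $\pi$ trades a derivative of $v$ for a derivative of $\bar\mu$, in the spirit of the reduction in \cite{er}.

\section{Carleman estimates}

We work in rescaled variables. Let $\tau\ge\tau_0$ and $\tau^{-1/2}\le\ep\le\ep_0$, with $\tau_0$ large and $\ep_0$ small. The weight is
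\begin{equation}\label{weight}
\phi(x)=-\tau\ln(|x|/\tau)+\ep|x|^2/\tau+\xi\cdot x,\qquad|\xi|\le\ep.
\end{equation}
Let $A_1=\{\tau/3<|x|<5\tau\}$ and $A_2=\{\tau/4<|x|<6\tau\}$. On $A_2$ we have $c\le|\nabla\phi|\le C$ and $|\nabla^k\phi|\le C_k\tau^{1-k}$ for $k\ge1$. Put $P=e^\phi\Delta e^{-\phi}$, so that $P^*=e^{-\phi}\Delta e^\phi$. We verify in the Appendix the classical type estimate
\begin{equation}\label{L2}
\|f\|\le C(\tau/\ep)^{1/2}\|Pf\|,\qquad f\in C_0^\infty(A_2).
\end{equation}

Let $S\subset\{\tau/2\le|x|\le4\tau\}$ be a compact subset of the rescaled domain, and let $E\supset S$ be an ellipsoid with $|E|\ge1$. Define $\ell=\min\{\tau^{1/2},|E|^{2/(n+2)}\}$ and
\begin{equation}\label{kappa}
\kappa^2=\|V\|_{L^\infty}+\ell^2\|V_1\|_{L^\infty}+\ell^{2-\frac{n+2}{2p}}\|V_2\|_{L^p(S)}+\ell^{2-\frac{n+2}{2q}}\|\rho\|_{L^q(S)}.
\end{equation}

\begin{theorem}\label{carl}
There is $c_0>0$ such that, if $\kappa^2\le c_0\ep$, then
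\[
\|e^\phi v\|\le C\tau^2\|e^\phi\cL v\|_{H^{-1}}
\]
for all $v\in H^1(\R^n)$ supported in $S$.
\end{theorem}

We first treat linear weights. For $c\le|\zeta|\le C$, the operator $e^{\zeta\cdot x}\Delta e^{-\zeta\cdot x}$ has the symbol
\[
P_\zeta(\eta)=|\zeta|^2-|\eta|^2-2i\zeta\cdot\eta.
\]
Put $\Lambda_\zeta=|P_\zeta|+\ell^{-1}$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. Note that $\Lambda_\zeta\ge c\ell^{-1}\langle\eta\rangle^2$. For $f\in H^1$ write
\[
Z(f)=\big\|V^{1/2}(|f|+|\nabla f|)\big\|_S+\big\||\rho|^{1/2}f\big\|_S.
\]
Part (a) of the next lemma uses the restriction theorem as in \cite{ha}. Part (b) is an uncertainty principle in the spirit of H\"ormander's inequalities for compactly supported functions \cite{ho}.

\begin{lemma}\label{const}
{\rm(a)} $Z(f)\le C\kappa\|\Lambda_\zeta\langle\eta\rangle^{-1}\hat f\|$.

{\rm(b)} If $\ell=|E|^{2/(n+2)}$ and $f\in L^2$ is supported in $E$, then $\|f\|\le C\|P_\zeta\Lambda_\zeta^{-1}\hat f\|$.
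\end{lemma}

\pf (a) Let $a\in\{p,q\}$. If $\hat f$ is supported in $\{|P_\zeta|\le\delta\}$, $0<\delta\le C$, we claim that
\begin{equation}\label{ST}
\|f\|_{L^{2a/(a-1)}}\le C\delta^{\frac{n+2}{4a}}\|f\|.
\end{equation}
For $\delta\ge c$ this is Bernstein's inequality. For small $\delta$, take $\zeta$ along the first axis. On the support of $\hat f$ we have $|\eta_1|+\big||\eta'|-|\zeta|\big|\le C\delta$. If $n=2$ this set has area $O(\delta^2)$, and Bernstein's inequality applies again. If $n\ge3$, the Stein--Tomas theorem \cite{st} for spheres in $\R^{n-1}$ gives
\[
\|f(x_1,\cdot)\|_{L^{2n/(n-2)}}\le C\delta^{1/2}\|f(x_1,\cdot)\|_{L^2}.
\]
Bernstein's inequality in $x_1$ contributes a factor $\delta^{1/n}$. This proves \eqref{ST} with $a=n/2$, and interpolation with $L^2$ gives all $a>n/2$.

Now let $\|\Lambda_\zeta\langle\eta\rangle^{-1}\hat f\|=1$. Write $f=f_0+f_1$, where $\hat f_0$ is the restriction of $\hat f$ to $|\eta|\le2|\zeta|$. Then $\|f_1\|_{H^1}\le C$ and $\|f_0\|_{H^1}\le C\ell$. Decompose $f_0$ according to the dyadic size $\delta\ge c\ell^{-1}$ of $\Lambda_\zeta$. Since $(n+2)/(4a)<1$, \eqref{ST} gives
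\[
\big\||f_0|+|\nabla f_0|\big\|_{L^{2a/(a-1)}}\le C\sum_\delta\delta^{\frac{n+2}{4a}-1}\le C\ell^{1-\frac{n+2}{4a}}.
\]
H\"older's inequality bounds $Z(f_0)$ by $C\kappa$. For $Z(f_1)$ use $\|V\|_{L^\infty}$ and the embedding $H^1\subset L^{2q/(q-1)}$.

(b) Write $E=z+T(B_1)$ with $T$ linear, and let $E^*=(T^t)^{-1}(B_1)$, so that $|E^*|=c_n/|E|$. Fix $\psi$ with $\hat\psi\in C_0^\infty(B_1)$ and $|\psi|\ge1$ on $B_1$. Then $f=\psi(T^{-1}(\cdot-z))g$ with $\|g\|\le\|f\|$. By the Cauchy--Schwarz inequality,
\[
|\hat f(\eta)|^2\le\frac C{|E^*|}\int_{\eta+E^*}|\hat g|^2.
\]
Let $\Sigma=\{|P_\zeta|\le\delta\}$. It follows that there is $\theta=\theta(n)>0$ such that at most half of $\int|\hat f|^2$ comes from $\Sigma$, provided
\begin{equation}\label{dens}
|\Sigma\cap(\eta+E^*)|\le\theta|E^*|\quad\text{for all }\eta.
\end{equation}

Suppose \eqref{dens} fails at some $\eta$. The Remez inequality \cite{bg} says that the supremum of a quadratic polynomial on an ellipsoid is at most $C(n,\theta)$ times its supremum on any subset of relative measure $\theta$. Hence $|P_\zeta|\le C\delta$ on $\eta+E^*$. Taking first and second differences at $\eta$, we find
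\[
|y|^2+|y\cdot\eta|+|y\cdot\zeta|\le C\delta\qquad\text{for }y\in E^*.
\]
Since $|P_\zeta(\eta)|\le C\delta$, for small $\delta$ the vectors $\eta,\zeta$ are nearly orthogonal and of nearly equal length. Therefore $|E^*|\le C\delta^2\delta^{(n-2)/2}$. This is impossible if $\delta=c/\ell$ with $c$ small. So \eqref{dens} holds for this $\delta$. As $|P_\zeta|/\Lambda_\zeta$ is bounded below outside $\Sigma$, (b) follows. \eproof

\begin{lemma}\label{var}
{\rm(a)} If $f\in H^1$ has compact support in $A_1$, then
\[
Z(f)\le C\kappa\big(\|Pf\|_{H^{-1}}+\ell^{-1}\|f\|\big),
\]
and the same holds with $P^*$ in place of $P$.

{\rm(b)} For every real $g\in L^2$ supported in $S$ there is $w\in H^2$ with compact support in $A_1$ such that
\[
\langle g,P^*w\rangle\ge c\|g\|^2,\qquad\|P^*w\|+\ell^{-1}\|w\|_{H^2}\le C\ep^{-1/2}\|g\|.
\]
\end{lemma}

\pf Choose a partition $\sum\chi_j^2=1$ with bounded overlap, where $\chi_j$ is supported in a cube of side $2\sqrt\tau$ and $|\nabla^k\chi_j|\le C_k\tau^{-k/2}$. For each cube meeting $A_1$, let $\zeta_j$ be the value of $\nabla\phi$ at its center. Write $P_j$ for the operator with symbol $P_{\zeta_j}$, and $\Lambda_j=\Lambda_{\zeta_j}$. Then
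\begin{equation}\label{Rj}
P_j\chi_j-\chi_jP,\qquad P_j^*\chi_j-\chi_jP^*
\end{equation}
and their adjoints are first order operators whose coefficients are supported in the $j$th cube and are $O(\tau^{-1/2})$ in $C^1$.

(a) Since $\tau^{-1/2}\le\ell^{-1}$, this gives
\[
\sum_j\|\Lambda_j\langle\eta\rangle^{-1}\widehat{\chi_jf}\|^2\le C\big(\|Pf\|_{H^{-1}}^2+\ell^{-2}\|f\|^2\big).
\]
Also $Z(f)^2\le C\sum Z(\chi_jf)^2$. Now apply Lemma~\ref{const}(a). The symbol of $P_j^*$ has the same modulus as that of $P_j$, so the proof works for $P^*$ too.

(b) Suppose first that $\ell\le c_1\sqrt\tau$, where $c_1<1$ is small. Then $\ell=|E|^{2/(n+2)}$. Define the real functions $w_j$ by $\hat w_j=P_{\zeta_j}\Lambda_j^{-2}\widehat{\chi_jg}$, and let $w=\sum\chi_jw_j$. We have
\[
\|P_j^*w_j\|+\ell^{-1}\|w_j\|_{H^2}\le C\|\chi_jg\|,\qquad\langle\chi_jg,P_j^*w_j\rangle\ge c\|\chi_jg\|^2,
\]
the second inequality by Lemma~\ref{const}(b). By the bounds for \eqref{Rj},
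\[
\Big\|P^*w-\sum\chi_jP_j^*w_j\Big\|\le C\ell\tau^{-1/2}\|g\|\le Cc_1\|g\|.
\]
Both assertions follow when $c_1$ is small.

Suppose now that $\ell>c_1\sqrt\tau$. By \eqref{L2} and the Hahn--Banach theorem there is $w_0$ with $P^*w_0=g$ in $A_2$ and $\|w_0\|_{A_2}\le C(\tau/\ep)^{1/2}\|g\|$. Interior estimates on unit balls give the same bound in $H^2(A_1)$. Take $w=\chi w_0$, where $\chi\in C_0^\infty(A_1)$ equals $1$ near $S$ and $|\nabla\chi|+|\nabla^2\chi|\le C/\tau$. Then $\langle g,P^*w\rangle=\|g\|^2$, and the required bounds hold. \eproof

\noindent{\it Proof of Theorem~\ref{carl}}. We use the notation of Section~2 and put
\[
Y=\|e^\phi d\|,\qquad Z=Z(e^\phi v),\qquad F=\|e^\phi\cL v\|_{H^{-1}},\qquad\kappa'=\kappa\ep^{-1/2}.
\]
For small $c_0$ we have $\bar\mu\ge\delta_0/2$ and $\lambda+2\bar\mu\ge\delta_0/2$ on $S$, as well as $\|V\|_{L^\infty}+\|\rho\|_{L^q(S)}\le1$. Recall that $|\mu-\bar\mu|+|\nabla^2\bar\mu|\le V$ and $|\nabla\bar\mu|^2\le2V$. By the embedding $H^1\subset L^{2q/(q-1)}$ and duality, $\|e^\phi\rho v\|_{H^{-1}}\le CZ$. Hence \eqref{r1} gives
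\[
\|P(e^\phi v)\|_{H^{-1}}\le C(Y+Z+F).
\]
Apply Lemma~\ref{var}(b) to each component of $e^\phi v$, and then Lemma~\ref{var}(a). We obtain
\begin{equation}\label{e1}
\ell^{-1}\|e^\phi v\|\le C\ep^{-1/2}(Y+Z+F),\qquad Z\le C\kappa'(Y+Z+F).
\end{equation}

Next let $w$ be given by Lemma~\ref{var}(b) for $g=e^\phi\pi$. Since $[P^*,\partial_k]$ is a first order operator with coefficients $O(\tau^{-1})$, Lemma~\ref{var}(a) for $P^*$ yields
\[
Z(w)+\sum_kZ(\partial_kw)\le C\kappa'\|g\|.
\]
Testing \eqref{r2} with $e^\phi w$, we get
\begin{align*}
c\|g\|^2\le\langle\Delta\pi,e^\phi w\rangle
&\le C\int_Se^\phi\big(V^{1/2}|d|+V|v|+V|\nabla v|\big)\big(|w|+|\nabla w|+|\nabla^2w|\big)\\
&\quad+C\int_Se^\phi|\rho||v|\big(|w|+|\nabla w|\big)+CF\|w\|_{H^2}\\
&\le C\big(\kappa'(Y+Z)+\ell\ep^{-1/2}F\big)\|g\|.
\end{align*}
The definition of $\pi$ gives $Y\le C(\|g\|+Z)$. Together with \eqref{e1}, this shows that
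\[
Y+Z\le C\kappa'(Y+Z)+C\ell\ep^{-1/2}F.
\]
For small $c_0$ the first term on the right is absorbed. Then \eqref{e1} gives $\|e^\phi v\|\le C\ell^2\ep^{-1}F\le C\tau^2F$. \eproof

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

The vector $\xi$ in \eqref{weight} will be selected by the following result; see \cite[Lemma~1]{wo}, or \cite[Lemma~2.1]{cet}.

\begin{lemma}[Wolff]\label{wolff}
Let $\sigma$ be a finite positive measure with compact support in $\R^n$, let $d\sigma_k=e^{k\cdot x}d\sigma$, and let $\mathcal B$ be a closed ball. There are points $k_j\in\mathcal B$ and pairwise disjoint convex bodies $E_j$ such that $\sum|E_j|^{-1}\ge C_n^{-1}|\mathcal B|$ and
\[
\sigma_{k_j}\big(\R^n\setminus(1+T)E_j\big)\le\tfrac12e^{-T/C_n}\sigma_{k_j}(\R^n)\qquad\text{for all }T\ge0.
\]
Here $(1+T)E_j$ is the dilate of $E_j$ about its barycenter.
\end{lemma}

In the next two propositions all balls are centered at a point $x_0$.

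\begin{proposition}\label{three}
Let $\gamma=\alpha/4$. There are $\tau_0,\ep_0,C_1,C_2$ such that, if $B_{4r}\subset\Omega$, $\tau\ge\tau_0$ and $\tau^{-\gamma}+C_1r\le\ep\le\ep_0$, then
\begin{equation}\label{3ball}
\|u\|_{B_{2r}}\le2^{C_2\ep\tau}\big(2^\tau\|u\|_{B_r}+2^{-\tau}\|u\|_{B_{4r}}\big).
\end{equation}
\end{proposition}

\pf Rescale by $h=r/\tau$, so that $u$ is a solution in $B_{4\tau}$. Let $\mathcal Q$ be the family of closed unit lattice cubes contained in $A=\{\tau-5\sqrt n<|x|<4\tau\}$. Call $Q\in\mathcal Q$ interior if the concentric cube $5Q$ lies in $A$. We may assume that $u$ does not vanish on all cubes of $\mathcal Q$.

{\it Step 1: choice of the weight.} On $B_{4\tau}$ consider the measure
\[
d\nu=\big(h^{n-sp}V_2^p+h^{n-2q}|\rho|^q+\tau^{-n}\big)dx,
\]
and put $\nu_Q=\nu(5Q)$. Then $\nu_Q\ge\tau^{-n}$, and $\sum\nu_Q\le C$ by \eqref{V}. Let $H=\ln\tau$, and let $\phi_0$ be the weight \eqref{weight} with $\xi=0$. Define
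\[
d\tilde\nu=\sum_{Q\in\mathcal Q}\nu_Q1_Q\,dx,\qquad d\sigma=\sum_{Q\in\mathcal Q}\|e^{\phi_0}u\|_Q^{1/H}\nu_Q1_Q\,dx.
\]
Apply Lemma~\ref{wolff} with $\mathcal B=\{|k|\le\ep/H\}$. The sets $E_j$ are disjoint, so for some $j$
\begin{equation}\label{sel}
\tilde\nu(E_j)\,|E_j|\le C(H/\ep)^n.
\end{equation}
Take $\xi=Hk_j$ in \eqref{weight}, put $b_Q=\|e^\phi u\|_Q$, and normalize $u$ so that $\max b_Q=1$. On $Q$, the density of $\sigma_{k_j}$ with respect to $\tilde\nu$ is comparable to $b_Q^{1/H}$. It is therefore bounded above everywhere. It is bounded below by $c$ on the cubes of
\[
\mathcal S=\{Q\in\mathcal Q:\ b_Q\ge\tau^{-n-3}\}.
\]
We shall show that $\mathcal S$ contains a cube that is not interior. Suppose the contrary, and let $S=\bigcup_{Q\in\mathcal S}5Q\subset A$.

{\it Step 2: size of $S$.} Lemma~\ref{wolff} with $T=0$ gives
\[
\nu(S)\le\sum_{Q\in\mathcal S}\nu_Q\le C\sigma_{k_j}(\R^n)\le2C\sigma_{k_j}(E_j)\le C'\tilde\nu(E_j).
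\]
For $Q\in\mathcal S$ the same lemma gives $\tau^{-n}|Q\setminus(1+T)E_j|\le Ce^{-T/C_n}$. So for $T=CH$, the body $(1+T)E_j$ contains at least half of each such cube. By John's theorem it lies in an ellipsoid of comparable volume. This ellipsoid contains half of a unit cube, so all its axes are at least $c$. A bounded dilate $E$ of it therefore contains $S$, and $1\le|E|\le CH^n|E_j|$. By \eqref{sel},
\[
\nu(S)\le C(H^2/\ep)^n|E|^{-1}\le C(H^2/\ep)^n\ell^{-(n+2)/2}.
\]
Insert this and \eqref{V} into \eqref{kappa}. Since $n/p\le2$, $n/q\le2$ and $h\le1/\tau$,
\[
\kappa^2\le C\tau^{-\alpha}+Cr+CH^4\ep^{-2}\Big(\ell^{2-\frac{n+2}p}\tau^{\frac np-s}+\ell^{2-\frac{n+2}q}\tau^{\frac nq-2}\Big).
\]
By \eqref{wlog} and $1\le\ell\le\sqrt\tau$, the last bracket is at most
\[
\tau^{1+\frac{n-2}{2p}-s}+\tau^{\frac nq-2}\le2\tau^{-\alpha}.
\]
Thus $\kappa^2\le C(C_1^{-1}+H^4\tau^{-\gamma})\ep\le c_0\ep$ if $C_1$ and $\tau_0$ are large.

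{\it Step 3: conclusion.} Let $\chi$ be the indicator function of $\bigcup_{Q\in\mathcal S}3Q$, mollified at scale $1/4$. It is supported in $S$ and equals $1$ on the cubes of $\mathcal S$. Every ball of radius $1/2$ centered in the support of $\nabla\chi$ is covered by cubes of $\mathcal Q\setminus\mathcal S$. Theorem~\ref{carl}, \eqref{comm} and \eqref{cacc} now give
\[
1\le\|e^\phi\chi u\|\le C\tau^2\|e^\phi\cL(\chi u)\|_{H^{-1}}\le C\tau^2\tau^{n/2}\tau^{-n-3},
\]
which is false for large $\tau$.

Hence some $Q\in\mathcal S$ is not interior. It lies either in $B_\tau$ or within distance $5\sqrt n$ of $\partial B_{4\tau}$. Since $e^\phi=(|x|/\tau)^{-\tau}e^{O(\ep\tau)}$ on $A$,
\[
\tau^{-n-3}\le e^{C\ep\tau}\big(\|u\|_{B_\tau}+4^{-\tau}\|u\|_{B_{4\tau}}\big),\qquad
2^{-\tau}\|u\|_{B_{2\tau}\setminus B_\tau}\le e^{C\ep\tau}\tau^{n/2}.
\]
The powers of $\tau$ are absorbed in $e^{\ep\tau}$, and \eqref{3ball} follows. \eproof

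Given $T$, take $\ep=T^{-\gamma}+C_1r$ and $\tau=(T+1)/(1-C_2\ep)$ in \eqref{3ball}. If $\|u\|_{B_{4r}}\le2^T\|u\|_{B_{2r}}$, the last term is at most $\frac12\|u\|_{B_{2r}}$. So, enlarging $\tau_0$, we find $r_0,C_3>0$ such that for $r\le r_0$ and $T\ge\tau_0$,
\begin{equation}\label{mono}
\begin{gathered}
\|u\|_{B_{4r}}\le2^T\|u\|_{B_{2r}}\quad\Longrightarrow\quad\|u\|_{B_{2r}}\le2^{T'}\|u\|_{B_r},\\
T'=\big(1+C_3(T^{-\gamma}+r)\big)T\le2T.
\end{gathered}
\end{equation}

The loss in \eqref{mono} is not summable over all scales. At small scales we use power weights instead, as in \cite{klw}.

\begin{proposition}\label{small}
There is $c_2>0$ with the following property. Let $B_{4r_*}\subset\Omega$, let $T$ be large, and suppose that $T^6r_*^\alpha\le c_2$ and $\|u\|_{B_{4r_*}}\le2^T\|u\|_{B_{2r_*}}$. Then $\|u\|_{B_{2r}}\le2^{CT}\|u\|_{B_r}$ for $0<r\le r_*$.
\end{proposition}

\pf Rescale by $h=r_*$, and choose $\tau\in\mathbb N+\frac14$ with $4T\le\tau\le4T+1$. For functions $f\in H^1_{loc}(\R^n\setminus\{0\})$, and for $F\in H^{-1}$ with compact support in $\R^n\setminus\{0\}$, put
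\[
[f]_\beta=\||x|^\beta\nabla f\|+\||x|^{\beta-1}f\|,\qquad[F]_*=\sup\{|\langle F,f\rangle|:[f]_\tau\le1\}.
\]

Given $g\in C_0^\infty(\R^n\setminus\{0\})$, we solve $\Delta w=g$ in $\R^n\setminus\{0\}$ in the form $w=|x|^a\omega$, where $a=2-\tau-n/2$. Take the Fourier transform in $\ln|x|$, with dual variable $y$, and expand in spherical harmonics of degree $k$. The operator acting on $\omega$ becomes multiplication by $(iy+a-k)(iy+a+n-2+k)$. Each factor has modulus at least $1/4$, so we obtain a solution with $\||x|^{\tau-2}w\|\le16\||x|^\tau g\|$. Interior estimates on balls of radius $|x|/\tau$ then give $[\nabla w]_\tau\le C\tau^2\||x|^\tau g\|$. By duality, for $f\in L^2$ with compact support in $\R^n\setminus\{0\}$,
\begin{equation}\label{dual}
\Delta f=\dv F\quad\Longrightarrow\quad\||x|^{-\tau}f\|\le C\tau^2[F]_*.
\end{equation}

Let $\mu_0=\mu(0)$ and $\cL_0v=\mu_0\Delta v+\nabla((\lambda+\mu_0)\dv v)$, where $v\in H^1$ has compact support in $B_4\setminus\{0\}$. Apply \eqref{dual} first to $f=(\lambda+2\mu_0)\dv v$, for which $\Delta f=\dv\cL_0v$. Then apply it to the first derivatives of $v$, using $\mu_0\Delta v=\cL_0v-\nabla((\lambda+\mu_0)\dv v)$. With Hardy's inequality we get $[v]_{-\tau}\le C\tau^4[\cL_0v]_*$.

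On $B_4$, both $\|\mu-\mu_0\|_{L^\infty}$ and $\|\rho\|_{L^q}$ are at most $Cr_*^\alpha$. Moreover $\||x|^{\pm\tau}f\|_{H^1(B_4)}\le C\tau[f]_{\pm\tau}$. By Sobolev's inequality, $[(\cL-\cL_0)v]_*\le C\tau^2r_*^\alpha[v]_{-\tau}$. For small $c_2$ we conclude that
\[
[v]_{-\tau}\le C\tau^4[\cL v]_*.
\]

For $r\le1$ take $v=\chi u$, where the cutoff $\chi$ equals $1$ for $3r/4\le|x|\le3$ and is supported in $r/2\le|x|\le7/2$. Use \eqref{comm} and \eqref{cacc}, and add the contribution of $B_r$ to both sides. This gives
\[
(2r)^{-\tau-1}\|u\|_{B_{2r}}+2^{-\tau-1}\|u\|_{B_2}\le C\tau^4\big((r/2)^{-\tau-1}\|u\|_{B_r}+3^{-\tau}\|u\|_{B_4}\big).
\]
Since $\tau\ge4T$ and $T$ is large, the last term is at most the second term on the left. \eproof

We can now prove Theorems~\ref{t1} and \ref{t2}. Normalize $\|u\|_{B_{2R}}=1$ and let $\varrho=R\min\{r_0,1/4\}$. By a covering argument, $\|u\|_{B_\varrho(x)}\ge ce^{-m}$ for some $x\in\overline{B_R}$.

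Suppose that $x,x'\in\overline{B_R}$, $|x-x'|\le\varrho$ and $\|u\|_{B_\varrho(x)}\ge2^{-T}$ with $T\ge\tau_0$. Then $\|u\|_{B_{2\varrho}(x')}\ge2^{-T}$, and \eqref{mono} gives $\|u\|_{B_\varrho(x')}\ge2^{-3T}$. After a bounded number of such steps we obtain
\begin{equation}\label{low}
\|u\|_{B_\varrho(x_0)}\ge2^{-T_0}\quad\text{for all }x_0\in\overline{B_R},\qquad T_0=C_4(m+1).
\end{equation}
We are free to enlarge $C_4$.

Fix $x_0\in\overline{B_R}$, and let $\varrho_j=2^{-j}\varrho$ and $T_{j+1}=(1+C_3(T_j^{-\gamma}+\varrho_j))T_j$. By \eqref{low}, \eqref{mono} and induction,
\begin{equation}\label{dy}
\|u\|_{B_{4\varrho_j}(x_0)}\le2^{T_j}\|u\|_{B_{2\varrho_j}(x_0)}\qquad(j\ge0).
\end{equation}
Let $J=\lceil7\alpha^{-1}\log_2T_0\rceil$. For large $C_4$ we have $JT_0^{-\gamma}\le1$, and therefore
\[
T_J\le T_0\exp\big(C_3(JT_0^{-\gamma}+2\varrho)\big)\le e^{2C_3}T_0,\qquad T_J^6\varrho_J^\alpha\le e^{12C_3}T_0^{-1}\le c_2.
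\]
Proposition~\ref{small} with $r_*=\varrho_J$ proves \eqref{doub} for $r\le\varrho_J$. For $\varrho_J\le r\le\varrho$, \eqref{doub} follows by combining two consecutive dyadic doubling inequalities, taken from \eqref{dy} and the case $r=\varrho_J$. For $r\ge\varrho$ it follows from \eqref{low}. This proves Theorem~\ref{t2}.

Iterating \eqref{doub} from radius $r$ up to radius $\varrho$ and using \eqref{low} gives the estimate of Theorem~\ref{t1}. It shows that a solution vanishing to infinite order at a point vanishes near that point, and hence in all of $\Omega$ by connectedness. \eproof

\section{Failure of doubling below the critical exponent}

We prove Theorem~\ref{t3}. The idea is to construct smooth media, constant outside a compact set, in which a solution of fixed polynomial growth has an arbitrarily large doubling constant. Their $W^{s,p}$ norms are then made small by shrinking. The exchange of modes in Step~2 follows the scheme of Pli\'s \cite{pl} and Meshkov \cite{me}.

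We use the following standard properties of $H$-convergence for uniformly bounded and uniformly positive elasticity tensors \cite[Chapter~1]{al}. It is local, it is metrizable on bounded domains, and it is implied by convergence almost everywhere. Weak $H^1_{loc}$ limits of solutions solve the $H$-limit system.

\medskip
{\it Step 1: an open set of planar composites.} Let $\mathbf A$ be the planar isotropic tensor with $\lambda=\mu=1$, and let $\mathbf B$ be an isotropic tensor close to $2\mathbf A$. Let $e_l$ be unit vectors and $t_l\ge0$, with $\sum t_l=1$. By the lamination formula of Francfort and Murat \cite{fm} (see also \cite[Section~2.3]{al}), the tensor $\bC$ defined by
\begin{equation}\label{lam}
\tfrac12(\bC-\mathbf A)^{-1}=(\mathbf B-\mathbf A)^{-1}+\tfrac12\sum_lt_l\,\mathbf f(e_l)
\end{equation}
is an $H$-limit of mixtures of $\mathbf A$ and $\mathbf B$. Here, for symmetric matrices $X$,
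\[
\mathbf f(e)X:X=|Xe|^2-\tfrac23(Xe\cdot e)^2.
\]
Put $a=\frac12\operatorname{tr}X$ and $b=\frac12(X_{11}-X_{22})+iX_{12}$. For $e=(\cos\vartheta,\sin\vartheta)$ and $\omega=e^{-2i\vartheta}$,
\[
\mathbf f(e)X:X=\tfrac13a^2+\tfrac23|b|^2+\tfrac23a\re(b\omega)-\tfrac13\re(b^2\omega^2).
\]
Choose five directions for which the $\omega_l$ are the fifth roots of unity. As the $t_l$ vary near $1/5$, the pair $(\sum t_l\omega_l,\sum t_l\omega_l^2)$ covers a neighborhood of $0$ in $\mathbb C^2$. The two parameters of $\mathbf B$ control the coefficients of $a^2$ and $|b|^2$. Hence \eqref{lam} produces every tensor in a small ball $\mathcal N$ around an isotropic tensor $\bC_*$. Since $\mathbf A\le\bC_*\le2\mathbf A$, its Lam\'e constants satisfy $1\le\mu_*\le2$ and $0\le\lambda_*\le3$.

Now let $\bC(x)$ be a measurable field with values in $\mathcal N$, equal to $\bC_*$ outside $B_1$. Approximate it by piecewise constant fields, laminate, and mollify. We see that $\bC(x)$ is an $H$-limit of smooth isotropic fields with $1\le\mu\le3$ and $0\le\lambda\le3$, equal to $\bC_*$ outside $B_2$.

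\medskip
{\it Step 2: exchange of modes.} Let $\delta>0$ be small. We claim that there is $k_0\ge2$ such that for each $N>k_0$ there is a smooth $g:\mathbb C\to\mathbb C$ with
\begin{equation}\label{bel}
|\bar\partial^2g|\le2\delta|\partial^2g|,
\end{equation}
which equals $z^{k_0}$ for $|z|\ge1$ and a nonzero multiple of $z^N$ near $0$. It suffices to pass, across an annulus, from $z^k$ outside to a multiple of $z^{k+1}$ inside, for every large $k$.

For $z=e^{t+i\theta}$ and $g=f(t)e^{ik\theta}$,
\begin{align*}
4e^{2t-2i\theta}\bar\partial^2g&=(\partial_t-k-2)(\partial_t-k)f\,e^{ik\theta},\\
4e^{2t+2i\theta}\partial^2g&=(\partial_t+k-2)(\partial_t+k)f\,e^{ik\theta}.
\end{align*}
Let
\[
R_k(\beta)=\frac{(\beta-k)(\beta-k-2)}{(\beta+k)(\beta+k-2)}.
\]
The equation $R_k(\beta)=\delta$ has two roots $\beta_k^-<k<\beta_k^+$, and $\beta_k^\pm/k\to(1\pm\sqrt\delta)/(1\mp\sqrt\delta)$ as $k\to\infty$. So for large $k$ we have $\beta_{k+1}^-<\beta_k^+$, and $|R_k|\le\delta$ on $[\beta_k^-,\beta_k^+]$. Consequently a single mode satisfies \eqref{bel} strictly if $f'/f$ varies slowly enough within this interval.

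We move toward the origin. First change $f'/f$ slowly from $k$ to $\beta_k^+$. Then switch on, with a cutoff, a multiple of $e^{\beta_{k+1}^-t+i(k+1)\theta}$ so small that \eqref{bel} persists. Past the cutoff, both modes satisfy the same linear equation $e^{-2i\theta}\bar\partial^2g=\delta e^{2i\theta}\partial^2g$, so their sum satisfies \eqref{bel}. As $t\to-\infty$ the second mode dominates. We can therefore switch off the first mode far enough inside. Finally, change the exponent of the second mode slowly from $\beta_{k+1}^-$ to $k+1$. This proves the claim.

\medskip
{\it Step 3: a planar solution.} Identify planar vectors with complex numbers, and set
\[
\Phi=\re g,\qquad u=\Big(\frac1{\lambda_*+\mu_*}+\frac1{\mu_*}\Big)\bar\partial g-\frac1{\mu_*}\bar\partial\Phi,\qquad
\mathbf s=\begin{pmatrix}\Phi_{22}&-\Phi_{12}\\-\Phi_{12}&\Phi_{11}\end{pmatrix}.
\]
Then $\dv\mathbf s=0$. The relation $\mathbf s=\bC_*e(u)$ is equivalent to the two equations
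\[
(\lambda_*+\mu_*)\re\partial u=\partial\bar\partial\Phi,\qquad\mu_*\bar\partial u=-\bar\partial^2\Phi.
\]
The first holds exactly. The second holds up to a constant multiple of $\bar\partial^2g$. By \eqref{bel}, $|\bar\partial^2g|\le C\delta|\bar\partial^2\Phi|\le C\delta|\mathbf s|$. Thus $\mathbf r=\mathbf s-\bC_*e(u)$ satisfies $|\mathbf r|\le C\delta|e(u)|$. With $e=e(u)$, define
\[
\bC=\bC_*+\frac{\mathbf r\otimes e+e\otimes\mathbf r}{|e|^2}-\frac{(\mathbf r:e)\,e\otimes e}{|e|^4},
\]
and $\bC=\bC_*$ where $e=0$. Then $\bC e(u)=\mathbf s$, so $\dv(\bC e(u))=0$.

Fix $\delta$ so small that $\bC(x)\in\mathcal N$. This fixes $k_0$, independently of $N$. Outside $B_1$ we have $\bC=\bC_*$ and $u=U:=-k_0\bar z^{k_0-1}/(2\mu_*)$. Near $0$, $u$ is a nonzero homogeneous polynomial of degree $N-1$.

In any dimension, consider a uniformly positive bounded tensor field that equals $\bC_*$ outside a compact set. By Korn's inequality and the Lax--Milgram lemma, its system has a solution $U+w$ with $\nabla w\in L^2$, unique up to constants. Apply this to the isotropic approximations of $\bC$ from Step~1. The gradients of the functions $w$ are bounded in $L^2$. By $H$-convergence and uniqueness, the solutions converge to $u$ in $L^2_{loc}$ after adding constants. So there are a smooth isotropic planar field $\bC'$, a solution $U+w'$ and a radius $r\le1/2$ such that
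\begin{equation}\label{ratio}
\|U+w'\|_{B_{2r}}>2^{N-1}\|U+w'\|_{B_r}.
\end{equation}
Here the balls may be taken in $\R^n$, with the functions independent of the last $n-2$ variables.

\medskip
{\it Step 4: dimensions $n\ge3$.} Write $x=(x',y)\in\R^2\times\R^{n-2}$. Extend $U$ and $w'$ by zero components, and regard $\bC'$ and $\bC_*$ as isotropic tensors in $\R^n$ with the same Lam\'e coefficients. The field
\[
\Sigma(x')=\bC'e(U+w')-\bC_*e(U)
\]
lies in $L^2(\R^2)$ and is block diagonal. It has a divergence free $2\times2$ block and a block $\varsigma(x')I_{n-2}$.

Let $0\le\chi_L(y)\le1$ be smooth, equal to $1$ on $[-L,L]^{n-2}$, supported in $[-L-1,L+1]^{n-2}$, with $|\nabla\chi_L|\le C$. Put $\bC_L=\bC_*+\chi_L(\bC'-\bC_*)$, and let $U+w_L$ be the corresponding solution. Given $\eta>0$, choose $w'',f\in C_0^\infty(\R^2;\R^2)$ with
\[
\|\nabla(w'-w'')\|_{\R^2}+\|\varsigma-\dv f\|_{\R^2}\le\eta.
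\]
With $\tilde u=U+\chi_Lw''$ we have
\begin{gather*}
\dv(\bC_Le(\tilde u))=\dv\big(\bC_Le(\tilde u)-\bC_*e(U)-\chi_L\Sigma\big)+(0,\varsigma\nabla_y\chi_L),\\
\varsigma\nabla_y\chi_L=\nabla_y\big(\chi_L(\varsigma-\dv f)\big)+\sum_{i=1}^2\partial_i(f_i\nabla_y\chi_L).
\end{gather*}
Hence $\dv(\bC_Le(\tilde u))$ is the divergence of a field whose $L^2$ norm is at most $C\eta L^{(n-2)/2}+C'L^{(n-3)/2}$, with $C'$ independent of $L$. By the energy estimate, $\|\nabla(w_L-\chi_Lw'')\|$ obeys a bound of the same form. As $\eta$ is arbitrary,
\[
\int_{\R^2\times[-L,L]^{n-2}}|\nabla(w_L-w')|^2=o(L^{n-2})\qquad(L\to\infty).
\]
So there are points $y_L$ with $\|\nabla(w_L-w')\|_{B_1((0,y_L))}\to0$. Translate $(0,y_L)$ to the origin and add a constant to $w_L$. By Poincar\'e's inequality, $U+w_L$ satisfies \eqref{ratio} for large $L$.

\medskip
{\it Step 5: shrinking.} For each $N$ we now have smooth coefficients on $\R^n$, with $0\le\lambda\le3$, $1\le\mu\le3$ and $\mu-\mu_*\in C_0^\infty$, and a solution $u=U+w$ satisfying \eqref{ratio}, with $\nabla w\in L^2$. By Poincar\'e's inequality on dyadic balls, $\|w\|_{B_K}=O(K^{n/2}\ln K)$ as $K\to\infty$. Therefore
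\[
\|u\|_{B_{2K}}/\|u\|_{B_K}\to2^{k_0-1+n/2}.
\]
Since $sp<n$, we also have $\|\mu(K\,\cdot)-\mu_*\|_{W^{s,p}}=O(K^{s-n/p})\to0$. Take $\lambda(K\,\cdot)$, $\mu(K\,\cdot)$ and $u(K\,\cdot)$ with $K=K(N)$ large, and let $N\to\infty$. This proves Theorem~\ref{t3} with $m_0=k_0+n$. \eproof

\section*{Appendix}

We verify \eqref{L2} for the weight \eqref{weight}; it suffices to consider real $f$. Write $P=\mathcal A+\mathcal B$, with $\mathcal A=\Delta+|\nabla\phi|^2$ and $\mathcal B=-2\nabla\phi\cdot\nabla-\Delta\phi$. Integration by parts gives
\[
\|Pf\|^2=\|\mathcal Af\|^2+\|\mathcal Bf\|^2+\int4\phi''(\nabla f,\nabla f)+\big(4\phi''(\nabla\phi,\nabla\phi)-\Delta^2\phi\big)f^2.
\]
Let $a=\tau|x|^{-2}-2\ep/\tau$. Then $\phi''+aI=2\tau|x|^{-4}x\otimes x\ge0$, and so
\[
\int\phi''(\nabla f,\nabla f)\ge-\int a|\nabla f|^2=\int af\mathcal Af-\int\big(a|\nabla\phi|^2+\tfrac12\Delta a\big)f^2.
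\]
If $\xi^\perp$ is the component of $\xi$ orthogonal to $x$, then on $A_2$
\[
\phi''(\nabla\phi,\nabla\phi)-a|\nabla\phi|^2=\frac{4\ep}\tau|\nabla\phi|^2-\frac{2\tau}{|x|^2}|\xi^\perp|^2\ge\frac{c\ep}\tau,
\]
because $|\xi|\le\ep\le\ep_0$. Moreover $|a|\le C/\tau$ and $|\Delta a|+|\Delta^2\phi|\le C/\tau^3$. Hence
\[
\|Pf\|^2\ge\|\mathcal Af\|^2-\frac C\tau\|\mathcal Af\|\|f\|+\Big(\frac{c\ep}\tau-\frac C{\tau^3}\Big)\|f\|^2\ge\Big(\frac{c\ep}\tau-\frac{C'}{\tau^2}\Big)\|f\|^2.
\]
Since $\ep\tau\ge\sqrt{\tau_0}$ is large, \eqref{L2} follows.

\end{document}
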